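\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{clm}{Claim}
\newcommand{\bproof}{\par\noindent{\bf Proof.\enspace}}
\newcommand{\eproof}{\hfill$\bullet$\par\medskip}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\poly}{\mathcal{P}}

\title{Stable frameworks with a unique realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bar-joint framework is globally rigid if its edge lengths determine it up to congruence. It is stable if every small change in its edge lengths can be realised by a small movement of its joints. A simplex has both properties, but no other generic framework does. Kovalev asked whether a stable pinned framework in the plane can be assembled in only one way. We show that it can. For every $m$ we construct a globally rigid realisation of an isostatic graph in $\real^2$, with no three joints collinear, such that all nearby edge lengths have a nearby realisation and almost all of them have at least $m$. We also show that stable globally rigid frameworks other than simplices exist in $\real^d$ if and only if $d\geq 2$.
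\end{abstract}

\section{Introduction}

The bars of a truss are never cut exactly to size, and the distances in a sensor network are never measured exactly. There are therefore two things we might ask of a framework in $\real^d$. The first is that it be {\em globally rigid}: its bars can be assembled in only one way, up to congruence. The second is that it be {\em stable}: whatever sufficiently small errors are made in the lengths, the bars can still be assembled close to the intended position. A simplex has both properties. This paper is concerned with whether anything else does.

For generic frameworks the answer is no. Hendrickson \cite{H} proved that a generic globally rigid framework on at least $d+2$ vertices remains rigid when any edge is deleted. Its edge lengths therefore satisfy a non-trivial algebraic relation, and it is not stable. The same redundancy underlies the characterisations of generic global rigidity by Connelly \cite{C}, Jackson and Jord\'an \cite{JJ}, and Gortler, Healy and Thurston \cite{GHT}. A theorem of Connelly and Whiteley \cite{CW} extends the negative answer to all infinitesimally rigid frameworks. In special position, global rigidity does not need redundant edges. For example, we may join a new vertex to two corners of a triangle and place it on the side between them. But this framework is not stable either, because neither of the new bars can be shortened.

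Stability was studied systematically by Kovalev \cite{K1,K2,K3} in his work on plane frameworks with pinned joints. He asked whether there is a stable framework which can be assembled in only one way. As far as we know, the question has remained open. The difficulty is topological. For a pinned framework with as many bars as free coordinates, the map which sends the joints to the squared bar lengths is proper and is not onto, so it has degree zero. A unique solution of the length equations must therefore have index zero. It can be removed by a small continuous perturbation of the equations, and so its stability cannot be deduced from its index.

We will answer Kovalev's question in the affirmative. Our main result, Theorem \ref{main}, gives a stable and globally rigid realisation in $\real^2$ of a graph with $n\geq 4$ vertices and $2n-3$ edges. No three of its joints are collinear. We can also arrange, for any given $m$, that almost every small perturbation of its edge lengths has at least $m$ non-congruent realisations. Corollary \ref{pinned} is the pinned version, and Theorem \ref{alld} extends the result to every dimension $d\geq 2$. The graphs we obtain are very large and we make no attempt to estimate their size.

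We first describe a zero of index zero in $\real^4$ which survives all perturbations that are small together with their derivatives. (The removal of such zeros is discussed by Simon and Titus \cite{ST} and by Coffman and Lebl \cite{CL}.) We then build a framework whose length equations have this zero and no other solution. The use of linkages to model polynomial equations goes back to Kempe \cite{Ke} and was developed by Kapovich and Millson \cite{KM}. Their linkages have unwanted configurations, and suppressing these by extra bracing destroys stability. We will instead add vertices of degree two, each of which checks the positions of its two neighbours, and we will model only a Taylor polynomial of the equations. We pass to higher dimensions by coning, and end with some remarks and open problems.

\section{Definitions and notation}

All graphs are finite and simple. A {\em realisation} of $G=(V,E)$ in $\real^d$ is a map $p:V\to\real^d$, and the pair $(G,p)$ is a {\em framework}. The {\em rigidity map} is given by
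$$\ell_G(p)=\bigl(|p(u)-p(v)|^2\bigr)_{uv\in E}.$$
Two realisations $p,q$ are {\em equivalent} if $\ell_G(p)=\ell_G(q)$. They are {\em congruent} if every pair of vertices is at the same distance in both. The framework $(G,p)$ is {\em globally rigid} if every realisation equivalent to $p$ is congruent to $p$.

We say that $(G,p)$ is {\em stable} if, for every neighbourhood $U$ of $p$, the set $\ell_G(U)$ contains a neighbourhood $W$ of $\ell_G(p)$ in $\real^E$. It is {\em $m$-stable} if $W$ can always be chosen so that almost every $\lambda\in W$ is the image of at least $m$ pairwise non-congruent realisations in $U$.

A graph with $|V|\geq d+1$ is {\em isostatic} in $\real^d$ if $|E|=d|V|-\binom{d+1}{2}$ and the differential of $\ell_G$ is surjective at some realisation. By Sard's theorem, the second condition holds whenever $G$ has a stable realisation.

We identify $\real^2$ with $\complex$ and write $\langle P,Q\rangle=\mathrm{Re}(P\bar Q)$. Polynomials, affine maps, analytic maps and differentials are always understood in the real sense. It will be convenient to treat the plane and the sphere together. For $\kappa\geq 0$ put
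$$\mu_\kappa(P,Q)=\frac{|P-Q|^2}{(1+\kappa|P|^2)(1+\kappa|Q|^2)}.$$
Let $X_0=\complex$, and let $X_\kappa=\complex\cup\{\infty\}$ when $\kappa>0$. In the latter case the stereographic map
$$P\mapsto \frac{(2\sqrt\kappa\,P,\ 1-\kappa|P|^2)}{1+\kappa|P|^2}$$
identifies $X_\kappa$ with the unit sphere in $\real^3$, and $4\kappa\mu_\kappa$ with the squared Euclidean distance. Equivalence, congruence, global rigidity and $m$-stability are defined for realisations in $X_\kappa$ by using $\mu_\kappa$ as the squared distance.

A zero of a smooth map $g:\real^k\to\real^k$ is {\em degenerate} if $dg$ is singular there. The {\em index} of an isolated zero is the degree of $g/|g|$ on a small sphere around it. We refer to \cite{M} for the basic properties of the degree and for Sard's theorem.

\section{A persistent zero}

Fix an integer $N\geq 4$. We write points of $\real^4=\complex^2$ as $x=(z,w)$ and put
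$$Q(z,w)=(z\bar w,\ zw),\qquad f(z,w)=(z\bar w,\ zw+z^N+w^N).$$
The zero set of $Q$ consists of two planes which meet in a point. This is a standard example of a rigid singularity, see \cite[Exercise III.9.9]{Ha}. The terms of degree $N$ make opposite contributions to the index of $f$ along the two planes. We will show that a small perturbation cannot make these contributions cancel.

For a map $g=(g_1,g_2)$ from $\complex^2$ to $\complex^2$, let
$$g^*(z,w)=\bigl(\overline{g_1(w,z)},\ g_2(w,z)\bigr).$$
Note that $Q^*=Q$ and $f^*=f$.

\begin{lemma}\label{index}
There is a $c>0$ such that $|f(x)|\geq c|x|^N$ whenever $|x|\leq 1$. The zero of $f$ at the origin has index zero.
\end{lemma}
\bproof By symmetry we may assume that $|w|\leq|z|\leq 1$. If $|w|\geq|z|/2$ then $|f_1|\geq |z|^N/2$. Otherwise $|f_1|+|f_2|\geq|z^N+w^N|\geq|z|^N/2$. This gives the first statement. Interchanging $z$ and $w$ preserves the orientation of $\complex^2$, and conjugating one coordinate reverses it. Hence the index of $f^*$ is minus the index of $f$. Since $f^*=f$, the index is zero.
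\eproof

\begin{lemma}\label{persist}
Let $B$ be a closed ball centred at $0\in\real^4$, and let $\tilde f:B\to\real^4$ be a smooth map with $\tilde f(x)=f(x)+O(|x|^{N+1})$. Then every smooth map $g:B\to\real^4$ which is sufficiently close to $\tilde f$ in the $C^6$ norm has either a degenerate zero or at least $N-3$ zeros. In particular, $g$ has a zero.
\end{lemma}
\bproof Suppose that $g_n\to\tilde f$ in $C^6$, and that each $g_n$ has fewer than $N-3$ zeros, none of them degenerate. Throughout the proof $n$ is large and $C$ denotes constants which are independent of $n$.

We first choose an origin. Let $\partial_z,\partial_w$ be the Wirtinger derivatives. The map $(\partial_z\tilde f_2,\partial_w\tilde f_2)=(w,z)+O(|x|^2)$ has a non-degenerate zero at $0$. Hence the corresponding map for $g_n$ has a zero which tends to $0$. After translating $g_n$ and shrinking $B$, we may assume that
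\begin{equation}\label{centre}
\partial_zg_{n,2}(0)=\partial_wg_{n,2}(0)=0.
\end{equation}
We still have $\epsilon_n:=\|g_n-\tilde f\|_{C^6}\to 0$. Since $0$ is not a degenerate zero of $g_n$,
$$0<|g_n(0)|+\|dg_n(0)\|\leq C\epsilon_n .$$

We next choose a scale. Let $\Delta=\{|z|\leq1,\ |w|\leq 1\}$. For small $s>0$ define $g_n^s$ on $\Delta$ by $g_n^s(x)=s^{-2}g_n(sx)$. Taylor's theorem gives
\begin{equation}\label{scale}
g_n^s(x)=Q(x)+\frac{g_n(0)}{s^2}+\frac{dg_n(0)x}{s}+E_n^s(x),\qquad
\|E_n^s\|_{C^6}\leq C(\epsilon_n+s).
\end{equation}
The function $\tau_n(s)=|g_n(0)|/s^2+\|dg_n(0)\|/s$ decreases continuously from $\infty$ to $0$. Choose $s_n$ so that $t_n:=\tau_n(s_n)$ lies between $\epsilon_n^{1/4}$ and $2\epsilon_n^{1/4}$, and so that no zero of $g_n$ has $|z|=s_n$. Then $s_n<1$ and $\epsilon_n^{1/4}\leq C\epsilon_n/s_n^2$. Thus $s_n\leq C\epsilon_n^{3/8}$ and $\epsilon_n+s_n=o(t_n)$. On passing to a subsequence we obtain
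\begin{equation}\label{limit}
g_n^{s_n}=Q+t_nT_n,\qquad T_n\to T\ \mbox{ in } C^6(\Delta),
\end{equation}
where $T=(T^{(1)},T^{(2)})$ is a non-zero affine map. At least one of $T(z,0)$ and $T(0,w)$ is not identically zero. Replacing $g_n,\tilde f$ by $g_n^*,\tilde f^*$ if necessary, we may assume that it is the first. Write
$$T^{(j)}(z,0)=a_jz+b_j\bar z+c_j\qquad (j=1,2).$$
We have $a_2=0$ by (\ref{centre}), so $a_1,b_1,c_1,b_2,c_2$ are not all zero.

We now eliminate $w$. By (\ref{scale}), for every sufficiently small fixed $R>0$ and all large $n$, the map $g_n^s-Q$ and its differential have norm at most $1/2$ on $\Delta$ whenever $s_n\leq s\leq R$. Let $e$ be the first component of $g_n^s-Q$. For $|\zeta|=1$, the first component of $g_n^s(\zeta,\omega)$ vanishes if and only if
$$\omega=-\zeta\,\overline{e(\zeta,\omega)}.$$
The right hand side is a contraction of the disc $|\omega|\leq 1$. It follows that, for each $z$ in the annulus $s_n\leq|z|\leq R$, there is a unique $w=w_n(z)$ with $|w|\leq|z|$ and $g_{n,1}(z,w)=0$. The differential of $g_{n,1}$ with respect to $w$ is invertible at this point, so $w_n$ is smooth. Put
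$$\psi_n(z)=g_{n,2}(z,w_n(z)).$$
Each zero of $\psi_n$ gives a zero of $g_n$, and is non-degenerate because the latter is. Thus $\psi_n$ has fewer than $N-3$ zeros, each of index $\pm1$, and none on the inner circle. We will obtain a contradiction by comparing the winding numbers of $\psi_n$ on the two boundary circles.

The same elimination applied to $\tilde f$ gives $w(z)=O(|z|^N)$ and $\psi(z)=z^N+O(|z|^{N+1})$. So $\psi$ has winding number $N$ on $|z|=R$, provided that $R$ was chosen small enough. Since $\psi_n\to\psi$ uniformly on this circle, $\psi_n$ also has winding number $N$ there.

On the inner circle put $w_n(s_n\zeta)=s_nt_n\nu_n(\zeta)$. By (\ref{limit}), $\nu_n(\zeta)$ solves
$$\nu+\zeta\,\overline{T_n^{(1)}(\zeta,t_n\nu)}=0,$$
and is therefore bounded. For bounded $\nu$ the left hand side converges in $C^6$ to $\nu+\zeta\,\overline{T^{(1)}(\zeta,0)}$. The implicit function theorem shows that $\nu_n\to-\zeta\,\overline{T^{(1)}(\zeta,0)}$ in $C^6$ on the unit circle. Hence
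$$\frac{\psi_n(s_n\zeta)}{s_n^2t_n}=\zeta\nu_n+T_n^{(2)}(\zeta,t_n\nu_n)\ \longrightarrow\
b_2\zeta^{-1}+c_2-\bar a_1\zeta-\bar c_1\zeta^2-\bar b_1\zeta^3$$
in $C^6$. The limit is not identically zero. So its real part or its imaginary part is a non-zero trigonometric polynomial of degree at most three, and has at most six zeros counted with multiplicity. By Rolle's theorem, the corresponding part of $\psi_n$ has at most six zeros on the inner circle. A closed curve with winding number $k$ meets each coordinate axis at least $2|k|$ times, so the winding number of $\psi_n$ on the inner circle is at most three.

The indices of the zeros of $\psi_n$ in the annulus therefore sum to at least $N-3$. This is the required contradiction.
\eproof

Our frameworks will contain four cranks, so we need to transfer $f$ to a torus. Let
$$\mathbb T=\{y\in\complex^4: |y_k+1|=1 \mbox{ for } 1\leq k\leq 4\},$$
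and parametrise $\mathbb T$ by $y(\theta)=(e^{i\theta_1}-1,\ldots,e^{i\theta_4}-1)$ for $\theta\in[-\pi,\pi]^4$.

\begin{lemma}\label{torus}
There is a polynomial map $\Phi:\complex^4\to\real^4$ and a constant $c>0$ such that $\Phi(y(\theta))=f(\theta)+O(|\theta|^{N+1})$, and $|\Phi(y)|\geq c|y|^N$ for all $y\in\mathbb T$.
\end{lemma}
\bproof By Hopf's theorem, a map $S^3\to S^3$ of degree zero is homotopic to a constant. Lemma \ref{index} therefore gives a smooth map $\phi:\mathbb T\to\real^4$ which equals $f(\theta)$ near $\theta=0$, is constant outside a slightly larger ball, and has no other zero. We have $|\phi|\geq c'|\theta|^N$ on $\mathbb T$ for some $c'>0$.

Trigonometric polynomials are dense in $C^{N+1}(\mathbb T)$. Every Taylor polynomial of degree $N$ at $\theta=0$ is attained by a polynomial in $\sin\theta_1,\ldots,\sin\theta_4$ of degree at most $N$. After adding a small correction of this form, we can approximate $\phi$ in $C^{N+1}$ by a trigonometric polynomial $\Phi$ which agrees with $\phi$ to order $N$ at $0$. Then $|\Phi-\phi|\leq\epsilon|\theta|^{N+1}$, where $\epsilon$ is as small as we please. Since trigonometric polynomials are restrictions to $\mathbb T$ of polynomials on $\complex^4$, the lemma follows.
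\eproof

\section{Henneberg frameworks}

We call a framework $(H,p)$ in the plane a {\em Henneberg framework} if its vertices are ordered so that the following conditions hold.
\begin{itemize}
\item The first three vertices $o_1,o_2,o_3$, called the {\em pins}, are pairwise adjacent and are not collinear.
\item Every later vertex $v$ is adjacent to exactly two earlier vertices, called its {\em parents}, and $v$ and its parents are not collinear.
\end{itemize}
Thus $H$ has $2|V(H)|-3$ edges. We do not require $p$ to be injective. A realisation is {\em pinned} if it agrees with $p$ on the pins. Every realisation equivalent to $p$ is congruent to exactly one pinned realisation.

If the parents of $v$ are in their correct positions, then $v$ is either at $p(v)$ or at the reflection of $p(v)$ in the line through its parents. A Henneberg framework may therefore have exponentially many equivalent realisations. Our next lemma removes all but two of them by adding more vertices of the same kind.

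\begin{lemma}\label{check}
Let $(H,p)$ be a Henneberg framework and let $L$ be a line. Then we can append vertices to obtain a Henneberg framework $(H',p)$ with the following properties.\\
(a) The last vertex $w$ has parents $o_3$ and $w^-$, and $p(w),p(w^-)\notin L$.\\
(b) For every pinned realisation $p'$ of $H'$ sufficiently close to $p$, each pinned realisation equivalent to $p'$ agrees with $p'$ on all vertices except possibly $w$.
\end{lemma}
\bproof List the vertices of $H$ other than the pins in their given order. Insert pins into the list, with repetitions allowed, to obtain a sequence $v_1,\ldots,v_n$ with $n\geq3$, $v_1=o_2$, $v_2=o_3$, $v_n=o_3$, and $p(v_j)\neq p(v_{j-1})$ for all $j\geq 2$.

Put $w_0=o_1$ and append vertices $w_1,\ldots,w_n$, where $w_j$ has parents $w_{j-1}$ and $v_j$. We choose the points $p(w_j)$ in turn. Each is chosen off $L$, and is {\em generic} in the sense that its coordinates are algebraically independent over the field generated by the coordinates of all earlier points. Such points are dense in the plane. This gives a Henneberg framework, and (a) holds with $w=w_n$ and $w^-=w_{n-1}$.

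We show by induction on $j$ that the choices can be made so that, once $w_j$ has been added, every equivalent pinned realisation $q$ agrees with $p$ on $v_1,\ldots,v_j$ and on $w_0,\ldots,w_{j-1}$. This is trivial for $j=1$.

Let $j\geq2$. Put $W=p(w_{j-1})$ and $P=p(v_j)$, and let $\sigma$ be the reflection in the line through $p(w_{j-2})$ and $p(v_{j-1})$. By induction, $q(w_{j-1})\in\{W,\sigma W\}$ and $q(v_j)\in\{P,P'\}$, where $P'$ is the reflection of $P$ in the line through the parents of $v_j$. (If $v_j$ is a pin then $P'$ is omitted.) If either vertex is misplaced, then the distance between them is one of
\begin{equation}\label{wrong}
|W-\sigma P|,\qquad |W-P'|,\qquad |W-\sigma P'|.
\end{equation}

None of the points $\sigma P$, $P'$, $\sigma P'$ equals $P$. This is clear for $P'$. When $j=2$ we have $\sigma P\neq P$ because the pins are not collinear. When $j\geq 3$ the point $p(w_{j-2})$ is generic. It therefore lies neither on the line through $P$ and $p(v_{j-1})$ nor on the perpendicular bisector of $P$ and $P'$. Hence $\sigma P\neq P$ and $\sigma P'\neq P$.

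Since $W$ is generic, it follows that there is an $\epsilon>0$ such that each distance in (\ref{wrong}) differs from $|W-P|$ by more than $2\epsilon$. Choose $p(w_j)$ within $\epsilon$ of $P$. The edge $w_jv_j$ then has length at most $\epsilon$, and the length of $w_jw_{j-1}$ is within $\epsilon$ of $|W-P|$. By the triangle inequality, $|q(w_{j-1})-q(v_j)|$ is within $2\epsilon$ of $|W-P|$. So neither vertex is misplaced. This completes the induction and proves (b) for $p'=p$.

Finally, suppose that $p'\to p$ and that $q'$ is pinned and equivalent to $p'$. Since $H'$ is connected, the realisations $q'$ are bounded, and each of their limit points is equivalent to $p$. Hence $q'(v)\to p(v)$ for every $v\neq w$. This rules out the reflected position of each such vertex in turn, so eventually $q'(v)=p'(v)$ for all $v\neq w$.
\eproof

\section{Flat devices}

Fix an integer $D\geq1$. Fix also seven points $p(o_1)=0$, $p(o_2)$, $p(o_3)$, $\xi_1,\ldots,\xi_4$, with no three collinear and no two on a horizontal line. In this section the first four vertices after the pins will always be $x_1,\ldots,x_4$, where $x_k$ has parents $o_1,o_2$ and $p(x_k)=\xi_k$. We call these four vertices the {\em inputs}, and all later vertices {\em inner}.

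Suppose that we disregard the edges from the inputs to their parents, and move the inputs to $\xi+h$, where $h\in\complex^4$ is small. By the implicit function theorem, there is a unique pinned realisation $q_{p,h}$ close to $p$ which has the inputs at $\xi+h$ and keeps each inner vertex at its original distances from its parents. It depends analytically on $h$ and on the positions in $p$ of the inner vertices.

A {\em device} is such a Henneberg framework $(H,p)$, together with four distinct edges $u_kv_k\notin E(H)$ which we call its {\em closing edges}. Let $H^+$ be the graph obtained by adding them to $H$. The {\em output} of the device is the map
$$F_p(h)=\Bigl(|q_{p,h}(u_k)-q_{p,h}(v_k)|^2-|p(u_k)-p(v_k)|^2\Bigr)_{1\leq k\leq4}.$$
Let $\poly$ be the space of real valued polynomials on $\complex^4$ of degree at most $D$ with no constant term. Let $J(p)\in\poly^4$ be the Taylor polynomial of $F_p$ of degree $D$ at $h=0$. A set $S$ of inner vertices is a {\em control set} if the differential of $J$ with respect to the positions of the vertices in $S$ is surjective at $p$. The device is {\em flat} if $J(p)=0$ and it has four pairwise disjoint control sets. (One control set would suffice, were it not that we want to avoid collinear joints.)

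We will build flat devices from the following pieces. Let $a$ be an inner vertex which has $o_1$ as a parent and lies at a point $A$ of the unit circle. Put $y_1=x_1$. To {\em attach a stage} at $a$ we append seven vertices, with parents as follows.
$$\begin{array}{c|ccccc}
\mbox{vertex}& y_k\ (k=2,3,4)& u& u'& a'& a^+\\ \hline
\mbox{parents}& y_{k-1},\,x_k& y_4,\,a& u,\,a& u',\,o_1& a',\,o_1
\end{array}$$
We require that $p(a')=A$ and $|p(a^+)|=1$. The positions are otherwise arbitrary, provided that no vertex is collinear with its parents.

If $a$ stays at $A$ and the inputs move to $\xi+h$, then the triangle $auu'$ turns about $A$ through an angle $\alpha(h)$, where $\alpha(0)=0$. Write $p(u')=A+riAe^{i\beta}$ with $r>0$. Then $\cos\beta\neq0$, because $u',a',o_1$ are not collinear. The {\em profile} of the stage is the Taylor polynomial of degree $D$ of
$$\frac{\cos\beta}{\cos(\alpha(h)+\beta)}-1 .$$

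\begin{lemma}\label{span}
For each $A$ on the unit circle, the profiles of the stages which can be attached at $a$ span $\poly$.
\end{lemma}
\bproof We first show that there is a non-empty open set of linear forms on $\complex^4$, each of which is a non-zero multiple of $d\alpha(0)$ for some stage. We use the funicular polygon of graphic statics.

Given $g_1,\ldots,g_4\in\complex$, put $\gamma_k=g_1+\cdots+g_k$. Let $L_k$ be the line through $p(y_k)$ with direction $\gamma_k$. For $k\geq2$, let $p(y_k)$ be the point where $L_{k-1}$ meets the line through $\xi_k$ with direction $g_k$. Finally let $p(u)=p(y_4)+\gamma_4$. Write $\xi_5=A$. These positions are admissible provided that the intersections are transversal, $p(y_k)\neq p(y_{k-1})$, $\gamma_k\neq0$, and $\xi_{k+1}\notin L_k$ for each $k$.

These are open conditions on $(g_1,\ldots,g_4)$. To see that they can be met, first choose $g_1$ so that $\xi_2\notin L_1$. Then, for $k=2,3,4$, choose $p(y_k)\in L_{k-1}$ distinct from $p(y_{k-1})$ and $\xi_{k+1}$, and put $g_k=t(p(y_k)-\xi_k)$. All but finitely many $t\in\real$ are suitable.

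Let dots denote derivatives at $h=0$ in some direction. The edges from $y_k$ to its parents give $\langle\gamma_{k-1},\dot y_k-\dot y_{k-1}\rangle=0$ and $\langle g_k,\dot y_k-\dot h_k\rangle=0$. Adding these equations, and then using the edge $uy_4$, we obtain
$$\sum_{k=1}^4\langle g_k,\dot h_k\rangle=\langle\gamma_4,\dot y_4\rangle=\langle\gamma_4,\dot u\rangle
=\langle\gamma_4,\,i(p(u)-A)\rangle\,\dot\alpha .$$
The coefficient of $\dot\alpha$ is non-zero since $A\notin L_4$. This proves our first assertion.

Now fix $p(y_2),p(y_3),p(y_4),p(u)$, and hence $\alpha$. By moving $p(u')$ we can give $\tau=\tan\beta$ infinitely many values. Up to terms of degree greater than $D$ in $h$,
$$\frac{\cos\beta}{\cos(\alpha+\beta)}=\frac{1}{\cos\alpha-\tau\sin\alpha}
=\sum_{j=0}^D\tau^j\,\frac{\sin^j\alpha}{\cos^{j+1}\alpha}.$$
So for $1\leq j\leq D$ the span of the profiles contains the Taylor polynomial of $\sin^j\alpha/\cos^{j+1}\alpha$. Its term of lowest degree is $(d\alpha(0))^j$. The $j$th powers of the linear forms in a non-empty open set span all forms of degree $j$. The lemma now follows by downward induction on $j$.
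\eproof

\begin{lemma}\label{flat}
There is a flat device in which every closing edge is incident with $o_3$ and has positive length.
\end{lemma}
\bproof We construct four {\em chains}, which share only the pins and the inputs. A chain starts with a vertex $a_0$ on the unit circle with parents $o_1,o_2$. For $j=0,1,\ldots,M-1$ we attach a stage at $a_j$ and put $a_{j+1}=a_j^+$. By Lemma \ref{span}, the next stage can always be chosen with its profile outside any given proper subspace of $\poly$. We may therefore arrange that the chain consists of four consecutive runs of stages, and that the profiles in each run span $\poly$. We choose $Z=p(a_M)$ off the line through $p(o_1)$ and $p(o_3)$, and take $a_Mo_3$ as the closing edge of the chain.

Consider one chain, and let $F$ be the corresponding component of the output. The vertices $a_j$ and $a_j'$ are at the same distance from $o_1$, and at the same distance from the vertex $u'$ of their stage. Hence they coincide in $q_{p,h}$. The triangle $o_1a_j'a_{j+1}$ turns rigidly about $0$. Thus each stage passes any rotation of $a_j$ on to $a_{j+1}$ unchanged, wherever the inputs may be. Since $a_0$ does not move, none of the $a_j$ move and $F$ is identically zero. This shows that $J(p)=0$.

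Now fix $j$ and put $A=p(a_j)$. Alter $p$ by moving $p(a_j')$ to $e^{is}A$, for a small real number $s$, and leaving all other points where they are. When the inputs move, $a_j$ still stays at $A$, and the vertex $u'$ of its stage moves to $U(h)=A+riAe^{i(\alpha(h)+\beta)}$. The vertex $a_j'$ moves to $e^{i\varphi}A$, where $\varphi=\varphi(s,h)$ satisfies $\varphi(0,h)=0$ and
$$|e^{i\varphi}A-U(h)|^2=|e^{is}A-U(0)|^2.$$
Differentiating at $s=0$ gives
$$\frac{\partial\varphi}{\partial s}(0,h)=\frac{\langle iA,\,A-U(0)\rangle}{\langle iA,\,A-U(h)\rangle}
=\frac{\cos\beta}{\cos(\alpha(h)+\beta)}.$$
The vertex $a_j'$ has turned through $\varphi-s$ from its new base position. So $a_{j+1}$ turns through $\varphi-s$, and the later stages pass this rotation on to $a_M$. Hence
$$\frac{\partial F}{\partial s}\Big|_{s=0}=2\langle iZ,\,Z-p(o_3)\rangle
\left(\frac{\cos\beta}{\cos(\alpha(h)+\beta)}-1\right).$$
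The constant factor is non-zero by the choice of $Z$, and the other three components of the output do not depend on $s$. It follows that, for $1\leq l\leq4$, the vertices $a_j'$ in the $l$th runs of the four chains form a control set.
\eproof

We can use Lemma \ref{check} to leave only one vertex of this device undetermined. We will feed that vertex into a closing edge through a very short lever. The lever detects its position but hardly changes the output.

\begin{lemma}\label{grdevice}
There is a flat device $(H,p)$ such that $(H^+,p)$ is globally rigid.
\end{lemma}
\bproof Take the device given by Lemma \ref{flat}, and let $ao_3$ be its first closing edge. Put $O=p(o_3)$ and let $L$ be the line through $O$ and $p(a)$. Append vertices as in Lemma \ref{check}. This does not change the output, so the device is still flat.

Measure angles at $O$ from the ray towards $p(a)$. Let $\omega$ be the angle of $p(w)$, and let $\omega'$ be the angle of its reflection in the line through $O$ and $p(w^-)$. Since $p(w),p(w^-)\notin L$, the angle $\omega$ is different from $-\omega$, $\omega'$ and $-\omega'$ modulo $2\pi$. We may therefore choose $\gamma$ such that $\sin\gamma\neq0$ and
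\begin{equation}\label{angles}
\cos(\omega+\gamma)\notin\{\cos(\omega-\gamma),\ \cos(\omega'+\gamma),\ \cos(\omega'-\gamma)\}.
\end{equation}

Let $p'$ be obtained from $p$ by moving the inner vertices slightly, and let $\eta>0$. Append a vertex $z$ with parents $o_3,w$ at the point $O+\eta e^{i\gamma}(p'(w)-O)$, and replace the closing edge $ao_3$ by $az$. The triangle $o_3wz$ turns rigidly about $O$. So, up to an additive constant, the first component of the new output is
$$\bigl|q_{p',h}(a)-O-\eta e^{i\gamma}(q_{p',h}(w)-O)\bigr|^2 .$$
This expression is analytic in $(p',h,\eta)$ near $(p,0,0)$, and gives the old output when $\eta=0$. By the implicit function theorem, for each small $\eta>0$ we can choose $p'$ so that the new output has zero Taylor polynomial, with $p'\to p$ as $\eta\to0$. Surjectivity is an open condition, so the four control sets remain control sets. Thus the new device is flat.

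Consider a pinned realisation which is equivalent to $p'$, closing edges included. When $\eta$ is small, Lemma \ref{check}(b) shows that it agrees with $p'$ except possibly on $w$ and $z$. There are four choices for the positions of these two vertices. They put $z$ on one circle about $O$, at the angles $\omega\pm\gamma$ and $\omega'\pm\gamma$, where $\omega,\omega'$ are now computed from $p'$. Condition (\ref{angles}) is open, so it still holds. Hence only the original choice gives the edge $az$ its correct length.
\eproof

\section{Stable globally rigid frameworks}

The framework $(H^+,p)$ of Lemma \ref{grdevice} has four edges too many to be stable. We will restore the count by mounting each input on a short crank.

\begin{theorem}\label{main}
Let $m\geq 1$. There is a graph $G$ on at least four vertices which is isostatic in $\real^2$ and has a globally rigid, $m$-stable realisation in $\real^2$ with no three joints collinear. For all sufficiently small $\kappa>0$, the graph $G$ also has an injective, globally rigid, $m$-stable realisation in $X_\kappa$.
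\end{theorem}
\bproof Put $N=m+3$ and let $\Phi$ be given by Lemma \ref{torus}. Choose $D$ larger than both $N$ and the degree of $\Phi$, and let $(H,p)$ be given by Lemma \ref{grdevice}. Form $G=(V,E)$ from $H^+$ as follows. For $1\leq k\leq 4$, delete the edges $x_ko_1,x_ko_2$, and add a new vertex $c_k$ with edges $c_ko_1,c_ko_2,c_kx_k$. Then $|V|=|V(H)|+4$ and $|E|=|E(H)|+8=2|V|-3$.

Let $\delta>0$ and $\kappa\geq0$ be small. We use $p'$ for realisations of $H$ obtained from $p$ by moving the inner vertices slightly. Define $q_{p',h,\kappa}$, $F_{p',\kappa}(h)$ and $J(p',\kappa)$ as in the previous section, with $\mu_\kappa$ as the squared distance. By the implicit function theorem they are analytic in a fixed neighbourhood of $(p',h,\kappa)=(p,0,0)$.

The polynomial $\delta^D\Phi(h/\delta)$ belongs to $\poly^4$, and it tends to zero with $\delta$ because $\deg\Phi<D$. Since the device is flat, the solutions $p'$ near $p$ of
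\begin{equation}\label{jet}
J(p',\kappa)=\delta^D\Phi(h/\delta)
\end{equation}
form a manifold $\mathcal M$, which contains points tending to $p$ as $(\delta,\kappa)\to(0,0)$.

Let $C_k$ be the circle with Euclidean centre $\xi_k-\delta$ and radius $\delta$. It passes through $\xi_k$. Stereographic projection preserves circles, so $C_k$ is a level set of $\mu_\kappa(P_k,\cdot)$ for some point $P_k$ inside $C_k$. When $\kappa=0$ we have $P_k=\xi_k-\delta$. We extend each $p'\in\mathcal M$ to $G$ by putting $p'(c_k)=P_k$.

The pins, the inputs and the vertices $c_k$ occupy eleven distinct points. When $\kappa=0$ no three of them are collinear, by the choice of the seven fixed points. Any set of at most three inner vertices is disjoint from one of the four control sets. Hence the map which sends $p'\in\mathcal M$ to the positions of these vertices is a submersion. It follows that each triple of vertices which includes an inner vertex is collinear only on a closed nowhere dense subset of $\mathcal M$. We choose $p'$ outside all of these subsets, in such a way that $p'\to p$ on $V(H)$ as $(\delta,\kappa)\to(0,0)$. Then $p'$ is injective, and has no three joints collinear if $\kappa=0$.

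By (\ref{jet}) and Taylor's theorem, there is a constant $K$, independent of $\delta$ and $\kappa$, such that
\begin{equation}\label{taylor}
\bigl|\delta^{-D}F_{p',\kappa}(\delta y)-\Phi(y)\bigr|\leq K\delta|y|^{D+1}\qquad\mbox{for all }y\in\mathbb T.
\end{equation}

\begin{clm}
If $\delta$ and $\kappa$ are sufficiently small, then $(G,p')$ is globally rigid in $X_\kappa$.
\end{clm}
\bproof Let $q$ be equivalent to $p'$. After applying an isometry of $X_\kappa$ we may assume that $q$ is pinned. Since $G$ is connected and $\sqrt{\mu_\kappa}$ is a metric, the numbers $\mu_\kappa(0,q(v))$ are bounded independently of $\delta$ and $\kappa$. For small $\kappa$ this confines $q$ to a fixed bounded part of $\complex$.

Consider any limit of such realisations $q$ as $(\delta,\kappa)\to(0,0)$. It puts $c_k$ and $x_k$ at the same point, so it gives a pinned realisation of $H^+$ in the plane which is equivalent to $p$. By Lemma \ref{grdevice}, this realisation is $p$. Hence, when $\delta$ and $\kappa$ are small, every such $q$ is as close to $p'$ as we please.

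The uniqueness statement in the implicit function theorem now gives $q(c_k)=P_k$. Thus $q(x_k)\in C_k$, and the inputs are at $\xi+\delta y$ for some $y\in\mathbb T$. The same uniqueness statement gives $q=q_{p',\delta y,\kappa}$ on $V(H)$. The closing edges have their correct lengths, so $F_{p',\kappa}(\delta y)=0$. By (\ref{taylor}) and Lemma \ref{torus},
$$c|y|^N\leq|\Phi(y)|\leq K\delta|y|^{D+1}.$$
Since $\mathbb T$ is bounded and $D>N$, this forces $y=0$ when $\delta$ is small. Hence $q=p'$.
\eproof

We now fix such values of $\delta$ and $\kappa$.

\begin{clm}
The framework $(G,p')$ is $m$-stable in $X_\kappa$.
\end{clm}
\bproof Let $\lambda_0\in\real^E$ be its vector of squared edge lengths. For $\lambda$ near $\lambda_0$ and $\theta$ near $0\in\real^4$, we construct a realisation $q(\theta,\lambda)$ close to $p'$ in which every edge other than the closing edges has the squared length prescribed by $\lambda$. Put $o_1$ at $0$ and $o_2$ on the ray from $0$ through $p(o_2)$. Place $o_3$ and each $c_k$ using their edges to $o_1,o_2$. Put $x_k$ on the ray from $\xi_k-\delta$ with direction $e^{i\theta_k}$, at the prescribed distance from $c_k$. Finally place each inner vertex using the edges to its parents. Every step is a transversal intersection, so $q(\theta,\lambda)$ is analytic, and $q(0,\lambda_0)=p'$. For fixed $\lambda$, different values of $\theta$ give non-congruent realisations, because a point is determined by its distances from the three pins.

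Let $\Gamma_\lambda(\theta)\in\real^4$ be the vector of squared lengths of the closing edges in $q(\theta,\lambda)$. Let $\lambda'\in\real^4$ consist of the corresponding entries of $\lambda$. Put
$$g_\lambda(\theta)=\delta^{-D}\bigl(\Gamma_\lambda(\theta)-\lambda'\bigr).$$
Then $q(\theta,\lambda)$ realises $\lambda$ if and only if $g_\lambda(\theta)=0$. By (\ref{taylor}) and Lemma \ref{torus},
\begin{equation}\label{germ}
g_{\lambda_0}(\theta)=\delta^{-D}F_{p',\kappa}(\delta y(\theta))=f(\theta)+O(|\theta|^{N+1}).
\end{equation}

Let $U$ be a neighbourhood of $p'$. Choose a closed ball $B$ about $0$ such that $q(\theta,\lambda)\in U$ whenever $\theta\in B$ and $\lambda$ is near $\lambda_0$. We have $g_\lambda\to g_{\lambda_0}$ in $C^6(B)$ as $\lambda\to\lambda_0$. By Lemma \ref{persist}, for every $\lambda$ in some neighbourhood of $\lambda_0$, the map $g_\lambda$ has either a degenerate zero or at least $N-3=m$ zeros in $B$. In both cases $\lambda$ has a realisation in $U$.

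The map $\Gamma_\lambda$ does not depend on $\lambda'$, and $g_\lambda$ has a degenerate zero only if $\lambda'$ is a critical value of $\Gamma_\lambda$. By the theorems of Sard and Fubini, this happens only for a set of $\lambda$ of measure zero.
\eproof

Taking $\kappa=0$, we see that $G$ has a stable realisation in $\real^2$. Since $|E|=2|V|-3$, it is isostatic. This completes the proof of the theorem.
\eproof

We can now answer Kovalev's question in the setting of pinned frameworks.

\begin{cor}\label{pinned}
There is a plane framework with three pinned joints, $n\geq1$ free joints and $2n$ bars which can be assembled in exactly one way, and which can still be assembled, arbitrarily close to this position, after every sufficiently small change in its bar lengths.
\end{cor}
\bproof Take the plane framework of Theorem \ref{main}. Fix the positions of $o_1,o_2,o_3$ and delete the three edges between them. The assembly is unique because the framework is globally rigid and the pins are not collinear. If we change only the remaining lengths, then the realisations $q(\theta,\lambda)$ constructed above leave the pins where they are.
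\eproof

\section{Other dimensions}

We pass from the sphere to higher dimensional Euclidean spaces by coning, as in \cite{CW}.

\begin{theorem}\label{alld}
There is a stable, globally rigid framework in $\real^d$ on at least $d+2$ vertices if and only if $d\geq2$. For all $d\geq2$ and $m\geq1$, it can be chosen to be $m$-stable, with distinct joints and an isostatic graph.
\end{theorem}
\bproof Suppose that $(G,p)$ is stable and globally rigid in $\real$ and has at least three vertices. Global rigidity implies that $G$ is connected. Stability implies that $|E|\leq|V|-1$ and that no edge has length zero. So $G$ is a tree. Let $v$ be a leaf with neighbour $u$. Reflecting $v$ in $p(u)$ changes its distance from any other neighbour of $u$. This contradicts global rigidity.

The case $d=2$ is Theorem \ref{main}, so let $d\geq3$. By the same theorem, there is a graph $G$ with $n\geq4$ vertices and $2n-3$ edges which has an injective, globally rigid, $m$-stable realisation $s$ on the unit sphere in $\real^3$. Add new vertices $t_0,\ldots,t_{d-3}$, and join them to each other and to all vertices of $G$. The resulting graph has $n+d-2$ vertices and
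$$2n-3+(d-2)n+\binom{d-2}{2}=d(n+d-2)-\binom{d+1}{2}$$
edges. Write $\real^d=\real^3\oplus\real^{d-3}$. Put each vertex $v$ of $G$ at $(s(v),0)$. Put $t_0$ at the origin, and $t_1,\ldots,t_{d-3}$ at the standard basis vectors of $\real^{d-3}$.

In any equivalent realisation we may assume that the $t_j$ are in their original positions. The new edges then force each vertex of $G$ to lie on the unit sphere in $\real^3\oplus\{0\}$. Since $(G,s)$ is globally rigid on this sphere, the new framework is globally rigid in $\real^d$.

Now change all of the edge lengths slightly. We can place the $t_j$ in $\{0\}\oplus\real^{d-3}$ close to their original positions, with $t_0$ at the origin. For each vertex $v$ of $G$, the lengths of the edges $vt_j$ determine a vector $\pi_v\in\real^{d-3}$ close to $0$ and a number $\rho_v$ close to $1$. These edges have their correct lengths precisely when $v$ is at $(\rho_vs'(v),\pi_v)$ for some unit vector $s'(v)$. The squared distance between two vertices $u,v$ of $G$ is then
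$$\rho_u\rho_v|s'(u)-s'(v)|^2+(\rho_u-\rho_v)^2+|\pi_u-\pi_v|^2 .$$
So, once the lengths of the new edges are fixed, the squared lengths of the edges of $G$ are obtained from those of $(G,s')$ by an invertible affine map close to the identity. The same formula shows that non-congruent choices of $s'$ give non-congruent realisations in $\real^d$. The $m$-stability of $(G,s)$ and Fubini's theorem now imply that the new framework is $m$-stable. Its graph is isostatic by the edge count.
\eproof

\section{Closing remarks and open problems}

The size of our graphs depends on the degree of the polynomial $\Phi$ in Lemma \ref{torus}, and their edge lengths involve many different scales. It would be interesting to have an example which could actually be built.

\begin{problem}
What is the smallest number of vertices in a stable, globally rigid framework in $\real^2$ whose graph is not complete? Is there an example in which no two bars cross?
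\end{problem}

Every example has to be quite singular. Consider a pinned framework as in Corollary \ref{pinned}, and let $k$ be the dimension of the kernel of the differential of its rigidity map. This is the dimension of its space of infinitesimal motions. We saw in the Introduction that the unique solution of the length equations has index zero, so $k\neq0$. Suppose that $k=1$. We can then hold all but one of the lengths fixed and obtain a smooth curve of realisations. The error in the remaining length has an isolated zero of index zero on this curve. It therefore does not change sign, and the framework is not stable. Hence $k\geq 2$. Our examples have $k=4$, by (\ref{germ}).

\begin{problem}
Is there a stable, globally rigid framework whose non-trivial infinitesimal motions form a space of dimension two or three?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CL} A. Coffman and J. Lebl, Removing isolated zeroes by homotopy, {\em Topol. Methods Nonlinear Anal.} 54 (2019), 275--296. arXiv:1712.01787.

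\bibitem{C} R. Connelly, Generic global rigidity, {\em Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{CW} R. Connelly and W. Whiteley, Global rigidity: the effect of coning, {\em Discrete Comput. Geom.} 43 (2010), 717--735.

\bibitem{GHT} S.J. Gortler, A.D. Healy and D.P. Thurston, Characterizing generic global rigidity, {\em Amer. J. Math.} 132 (2010), 897--939.

\bibitem{Ha} R. Hartshorne, {\em Algebraic Geometry}, Springer, New York, 1977.

\bibitem{H} B. Hendrickson, Conditions for unique graph realizations, {\em SIAM J. Comput.} 21 (1992), 65--84.

\bibitem{JJ} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, {\em J. Combin. Theory Ser. B} 94 (2005), 1--29.

\bibitem{KM} M. Kapovich and J.J. Millson, Universality theorems for configuration spaces of planar linkages, {\em Topology} 41 (2002), 1051--1107.

\bibitem{Ke} A.B. Kempe, On a general method of describing plane curves of the $n$th degree by linkwork, {\em Proc. London Math. Soc.} 7 (1876), 213--216.

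\bibitem{K1} M.D. Kovalev, Geometric theory of hinged devices, {\em Russian Acad. Sci. Izv. Math.} 44 (1995), 43--68.

\bibitem{K2} M.D. Kovalev, Quadratic and rigidity mappings, {\em Proc. Steklov Inst. Math.} 239 (2002).

\bibitem{K3} M.D. Kovalev, Straightened hinged frameworks, {\em Sb. Math.} 195 (2004), 833--858.

\bibitem{M} J.W. Milnor, {\em Topology from the Differentiable Viewpoint}, University Press of Virginia, Charlottesville, 1965.

\bibitem{ST} C.P. Simon and C.J. Titus, Removing index-zero singularities with $C^1$ perturbations, in {\em Dynamical Systems, Warwick 1974}, Lecture Notes in Math. 468, Springer, Berlin, 1975, 278--286.

\end{thebibliography}

\end{document}
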